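\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\wk}{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Gevrey Wave Front Sets for a Class of Equations\\ with Double Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $G^s$ operators, $1\le s<2$, whose principal symbol is non-negative and vanishes exactly to second order on a manifold of constant symplectic rank. For arbitrary lower order terms we prove that the $G^s$ wave front set of a solution is a union of leaves. Conversely, near a point where the leaf is non-trivial and non-radial, every closed conic union of leaves is the wave front set of a solution. Examples show that the conditions on $s$, on the rank and on the radial direction cannot be removed.
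\end{abstract}

\section{Introduction}

Let $P$ be an operator whose principal symbol is non-negative and transversally elliptic along its characteristic manifold $\Sigma$. If $\Sigma$ is symplectic and $P$ is hypoelliptic with loss of one derivative, then $P$ is analytic hypoelliptic (\cite{Tr}, \cite{Ta}, \cite{M2}). If the symplectic form has constant but not maximal rank on $\Sigma$, its kernel defines a foliation. The example of Baouendi and Goulaouic \cite{BG} shows that the leaves can carry singularities, and M\'etivier \cite{M1} extended this to a large class of analytic operators.

Propagation along the leaves has been studied mainly for analytic operators. For regular involutive $\Sigma$, Bony and Schapira \cite{BS} proved that the analytic wave front set is a union of leaves; see Arisumi \cite{Ar} for Gevrey singularities, and Sj\"ostrand \cite{S0} for the $C^\infty$ case under a Levi condition. For non-involutive $\Sigma$, analytic singularities were treated by Grigis, Schapira and Sj\"ostrand \cite{GSS} and by Sj\"ostrand \cite{S2}, and Gevrey singularities of a class of analytic operators by Sakurai \cite{Sa}.

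Bove and Tartakoff \cite{BT} considered $G^s$ operators whose lower order terms guarantee hypoellipticity with loss of one derivative. Their theorems say that $P$ is $G^s$ microhypoelliptic when $s\ge2$, and that for $1\le s<2$ a singularity cannot be \emph{isolated} in its leaf.

Here we describe the singular sets for $1\le s<2$. Our first result is that regularity at a \emph{single} point of a leaf spreads along the leaf. The symbol need only be $G^s$, and nothing is assumed on the lower order terms. The second result is the converse: near a point with a non-trivial, non-radial leaf, any closed conic union of leaves is exactly the wave front set of a solution. The third shows that the hypotheses are needed. In particular, without constant rank the propagation fails even for the analytic singularities of a polynomial sum of squares of step two.

Both positive results come from one Carleman estimate on the FBI side. Weighted spaces of holomorphic functions are used as in Sj\"ostrand \cite{S1}, \cite{S2}, and for Gevrey symbols we use the decomposition into magnetic translations of Hitrik, Lascar, Sj\"ostrand and Zerzeri \cite{HLSZ}. Convexification of the weight is classical \cite[Ch.~28]{H}. What has to be added is a choice of weights for which the symplectic directions do not spoil the convexity along the leaves, and an estimate that remains valid where the weight is as small as $|\xi|^{1/2}$. For the converse we correct the weights by the averaging method (cf.\ \cite{W}) and argue by duality.

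The results are stated in Section 2, and Section 3 fixes the tools. Section 4 contains the estimate and the proof of the first theorem. The other two theorems are proved in Sections 5 and 6. Two lemmas on the FBI representation of $P$ are proved in an appendix.

\section{Preparations and Statement of Results}

Let $P$ be a classical $G^s$ pseudo-differential operator of order $\nu$ in the sense of \cite{BK}, with principal symbol $p$. Let $\sigma=d\xi\wedge dx$. In an open conic set $\mathcal W\subset T^*\R^n\setminus0$ we assume:
\begin{description}
\item[(H$_1$)]
\begin{description}
\item[(a)] $p\ge0$.
\item[(b)] $\Sigma=\{p=0\}$ is a manifold.
\item[(c)] $p$ vanishes exactly to second order on $\Sigma$: locally $p\ge c\,\mathrm{dist}(\cdot,\Sigma)^2$.
\item[(d)] $\sigma_{|\Sigma}$ has constant rank.
\end{description}
\end{description}
The spaces $T\Sigma\cap T\Sigma^\sigma$ have constant dimension $\ell$ and are tangent to a foliation of $\Sigma$. The word \emph{leaf} refers to this foliation. We call $\rho\in\Sigma$ \emph{radial} if $\xi\cdot\partial_\xi$ is tangent to the leaf at $\rho$.

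In \cite{BT} the following condition on the subprincipal symbol and the positive trace of the Hamilton map is also imposed:
\begin{description}
\item[(H$_2$)] $p^{\rm sub}+\mathrm{Tr}^+F_p\notin(-\infty,0]$ on $\Sigma$.
\end{description}
We shall not assume it.

\begin{theorem}\label{th1}
Let $1\le s<2$ and let $P$ satisfy {\rm(H$_1$)}. Let $u\in\mathcal E'$, and let $\Gamma$ be a connected open subset of a leaf with $\Gamma\cap WF_s(Pu)=\varnothing$. Then either $\Gamma\subset WF_s(u)$ or $\Gamma\cap WF_s(u)=\varnothing$.
\end{theorem}

\begin{theorem}\label{th2}
Let $1\le s<2$, let $P$ satisfy {\rm(H$_1$)} with $\ell\ge1$, and let $\rho_0\in\Sigma$ be non-radial. Then $\rho_0$ has an open conic neighborhood $V$ with the following property. For every closed conic subset $S$ of $\Sigma$ which is a union of leaves there is $u\in G^2_0$ such that
\[
WF_s(Pu)\cap V=\varnothing,\qquad WF_{s'}(u)\cap V=S\cap V\quad\text{for all } s\le s'<2 .
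\]
\end{theorem}

\begin{theorem}\label{th3}
{\rm(i)} There is a sum of squares $P$ of real polynomial vector fields in $\R^5$, satisfying {\rm(H$_1$)(a)--(c)} and {\rm(H$_2$)}, with the following property. There are a line in $\Sigma$ which is everywhere $\sigma$-orthogonal to $\Sigma$, and a solution of $Pu=0$, such that $WF_s(u)$ meets the line in exactly one point for every $1\le s<2$.

{\rm(ii)} The conclusion of Theorem \ref{th1} is false in general for every $s\ge2$.

{\rm(iii)} The conclusion of Theorem \ref{th2} is false in general at radial points.
\end{theorem}

\begin{remark}
For $\ell\ge1$, Theorem \ref{th1} contains Theorem 2.1 of \cite{BT}, which requires (H$_2$) and regularity in a whole punctured neighborhood in the leaf. For analytic operators it overlaps with \cite{BS}, \cite{Ar}, \cite{GSS} and \cite{Sa}, and we claim no novelty for its case $s=1$.

Theorem \ref{th2}, together with Theorems 2.1 and 2.2 of \cite{BT}, shows that under (H$_1$) and (H$_2$) a $G^s$ operator is $G^s$ microhypoelliptic at a non-radial point of $\Sigma$ if and only if $s\ge2$ or $\ell=0$. We do not decide whether this last statement also holds at radial points.
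\end{remark}

\section{Technical Considerations}

\subsection{Constants and the FBI transform}

In Sections 3--5 we have $1\le s<2$, $h>0$ is small, and
\[
N=h^{-1/s},\qquad \e=hN .
\]
Since $s<2$, $\e/\sqrt h\to\infty$ as $h\to0$. Positive constants $C,c$ are independent of $h$. A quantity which is $O(e^{-cN})$ is called \emph{negligible}. We write $\|\cdot\|_A$ for the norm of $L^2(A)$, and $\{f,g\}=H_fg$.

For $\rho=(x,\xi)\in\R^{2n}$ put
\[
g_\rho(y)=(\pi h)^{-n/4}e^{i(y-x/2)\cdot\xi/h-|y-x|^2/2h},\qquad Tu(\rho)=(2\pi h)^{-n/2}(u,g_\rho).
\]
Then $T:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry, $|(g_{\rho'},g_\rho)|=e^{-|\rho-\rho'|^2/4h}$, and $e^{|z|^2/2h}Tu$ is an entire function of $z=(x-i\xi)/\sqrt2$.

We use two standard facts. First, $\rho\notin WF_s(u)$ if and only if $Tu$ is negligible in a neighborhood of $\rho$, uniformly or, equivalently, in $L^2$ (\cite{S1}, \cite{Ch}). Second, $WF_s(Pu)\subset WF_s(u)\subset WF_s(Pu)\cup p^{-1}(0)$ (\cite{R}).

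\subsection{Pseudo-differential operators}

We work near $\rho_0=(x_0,\xi_0)\in\Sigma$, $|\xi_0|=1$. For a small $r_0$ let
\[
\mathcal R=\{|x-x_0|\le r_0,\ 1/8\le|\xi|\le8\}.
\]
We multiply the symbol of $P$ by a cut-off function of $x$ equal to $1$ near $|x-x_0|\le r_0$, and put
\[
P_h=h^\nu P\,\chi_0(hD),
\]
where $\chi_0\in C_0^\infty(\R^n\setminus0)$ equals $1$ near $1/8\le|\xi|\le8$. For $s>1$ both cut-off functions are taken in $G^s$.

\begin{lemma}\label{lker}
{\rm(i)} Fix $r>0$ and a bounded set of some Sobolev space. If $u$ is in this set, $(x,\xi)\in\mathcal R$, and $\hat u(\eta/h)=0$ for $|\eta-\xi|<r$, then $Tu(x,\xi)$ and $TPu(x,\xi)$ are uniformly negligible. In particular $T(P_h-h^\nu P)u$ is negligible on $\mathcal R$ for all $u$ in this set.

{\rm(ii)} If $\rho\in\mathcal R$ or $\rho'\in\mathcal R$, and $r=|\rho-\rho'|$, then
\[
|(P_hg_{\rho'},g_\rho)|\le C(1+r)^{-2n-1}\exp\big(-c\min(r^2/h,\,Nr,\,N)\big).
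\]
\end{lemma}

The proof is in the Appendix.

\subsection{Admissible functions}

By the Morse lemma, $p=\sum X_j^2=|X|^2$ near $\rho_0$, with real smooth $X_j$ whose differentials are independent. Put
\[
H_j=H_{X_j},\qquad B_{jk}=\{X_j,X_k\},\qquad \beta(f)=(H_jf)_j .
\]
The matrix $B$ is antisymmetric, and
\begin{equation}\label{Hp}
H_pf=2X\cdot\beta(f),\qquad H_pX=-2BX .
\end{equation}
We call a real smooth function $f$ \emph{admissible} if $B\beta(f)=0$ on $\Sigma$. In that case \eqref{Hp} gives $H_p^2f=O(|X|^2)$.

\begin{lemma}\label{ladm}
Near $\rho_0$ every real smooth function agrees on $\Sigma$ with an admissible one. If $f$ is admissible and $\rho\in\Sigma$, then $\beta(f)(\rho)=0$ if and only if $df(\rho)$ vanishes on the tangent space of the leaf.
\end{lemma}

\begin{proof}
On $\Sigma$ the map $k\mapsto\sum k_jH_j$ identifies $\ker B$ with the tangent space of the leaf. By (H$_1$)(d), $\ker B$ and the range of $B$ are therefore smooth, orthogonal, complementary bundles over $\Sigma$. Adding $k\cdot X$ to $f$ adds $Bk$ to $\beta(f)$ on $\Sigma$, so a smooth choice of $k$ removes the component of $\beta(f)$ in the range. The last assertion follows from $k\cdot\beta(f)=df(\sum k_jH_j)$.
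\end{proof}

\begin{lemma}\label{lconv}
Let $f$ be admissible, with $\beta(f)\ne0$ on a compact set. For large $\mu$ the admissible function $E=e^{\mu f}$ satisfies there, with some smooth $\kappa_0$ and some $c_0>0$,
\[
H_p^2E+\kappa_0|X|^2\ge c_0|X|^2,\qquad
4\sum\beta_j(E)\beta_k(E)H_jH_kE-\kappa_0|\beta(E)|^2\ge c_0 .
\]
\end{lemma}

\begin{proof}
Let $|H_p^2f|\le C_0|X|^2$ and take $\kappa_0=(C_0+1)\mu E$. The first expression is at least $\mu E|X|^2$. The second is $(\mu E)^3\big(4\mu|\beta(f)|^4+O(1)\big)$.
\end{proof}

\section{The a priori estimate}

\subsection{Preparations}

Let $M$ be a large parameter, and let $\f$ be a real function, depending on $h$ and $M$, with
\begin{equation}\label{small}
|\partial^\gamma\f|\le C_\gamma\,\e/M\quad\text{in }\R^{2n}\text{ for all }\gamma .
\end{equation}
With $\partial_j=\partial/\partial z_j$ put
\begin{gather*}
T_\f=e^{\f/h}T,\qquad \Phi=|z|^2/2-\f,\qquad\theta_j=2\partial_j\Phi,\\
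\D_j=h\partial_j-\partial_j\Phi,\qquad Z_j=-\D_j^*=h\bar\partial_j+\bar\partial_j\Phi .
\end{gather*}
If $v=T_\f u$, then $Z_jv=0$. Moreover $[Z_k,\D_j]=-h\bar\partial_k\theta_j$, and the matrix $(\bar\partial_k\theta_j)$ is Hermitian and close to the identity. Let $Y_j$ be the complex vector fields defined by $Y_jz_k=0$, $Y_j\theta_k=\delta_{jk}$, and set
\[
L_f=f+\sum(Y_jf)\D_j+\tfrac12\sum(Y_jY_kf)\D_j\D_k .
\]
In $\C^{2n}$ we use the coordinates $z=(x-i\xi)/\sqrt2$, $z^*=(x+i\xi)/\sqrt2$. For real $\rho$, the point with coordinates $(z(\rho),\theta(\rho))$ is $\rho-\nabla\f(\rho)-iH_\f(\rho)$.

\begin{lemma}\label{lconj}
There are a neighborhood $\Omega$ of $\rho_0$ and a holomorphic function $\tilde p$ on the set where $\Re\rho$ is near $\overline\Omega$ and $|\Im\rho|<c\e$, with derivatives bounded uniformly in $h$ and with $\tilde p=p+O(h^\infty)$ in $C^\infty$ on the real domain, such that the following holds for large $M$. For $u\in L^2$ and $v=T_\f u$,
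\[
\|T_\f P_hu-L_qv\|_\Omega\le Ch^{3/2}\|v\|,\qquad q=\tilde p(\rho-\nabla\f-iH_\f)+hq_1,
\]
where $q_1$ is bounded in $C^\infty(\Omega)$. The same is true for $P_h^*$, with another $q_1$.

Furthermore, for $|\gamma|\le2$ and any measurable set $A$ we have $\|\D^\gamma v\|_A\le Ch^{|\gamma|/2}\|v\|_{A'}$, where $A'$ is the $C\sqrt h$-neighborhood of $A$.
\end{lemma}

This is also proved in the Appendix.

\begin{lemma}\label{lparts}
For real $a,b\in C_0^\infty$ and $v=T_\f u$,
\[
2\Im(L_av,L_bv)=\int\sum_{j=1}^4h^jc_j(a,b)\,|v|^2d\rho .
\]
The $c_j$ are real bidifferential operators whose coefficients are universal smooth functions of finitely many derivatives of $\f$ of order $\ge2$, and
\begin{equation}\label{c1}
c_1(a,b)=i\sum(Y_ja\,\partial_jb-Y_jb\,\partial_ja)-2b\Im\sum\partial_jY_ja+2a\Im\sum\partial_jY_jb .
\end{equation}
If $\f=0$, then in each term of $c_2(a,b)+\frac14\Delta\{a,b\}$ one of $a,b$ is differentiated at most once.
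\end{lemma}

\begin{proof}
The product $(L_av,L_bv)$ is a sum of terms $(f\D^\gamma v,\D^{\gamma'}v)$. Move $\D^{\gamma'}$ to the left as $(-Z)^{\gamma'}$ and commute each $Z_k$ until it meets $v$. Then move the remaining factors $\D_j$ to the right in the same way. Each commutator gives a factor $h$, so we get integrals $h^j\int f_j|v|^2$ with $\max(|\gamma|,|\gamma'|)\le j\le|\gamma|+|\gamma'|$. The total coefficient of $h^0$ is $ab$, which is real. That of $h$ is
\[
-\sum\partial_j(bY_ja)-\sum\overline{\partial_j(aY_jb)}+\sum Y_ja\,\overline{Y_kb}\;\bar\partial_k\theta_j .
\]
The last sum is Hermitian in $(a,b)$ and equals $\sum Y_ja\,\partial_jb$. This gives \eqref{c1}.

Let $\f=0$. Then $c_j$ has constant coefficients, each of its terms contains exactly $2j$ derivatives, and $c_1=\{a,b\}$. The terms of $c_2$ with two derivatives on each function can be found by taking real quadratic forms for $a,b$ and a Gaussian for $u$. In that case $L_aT=T(a^w-h\Delta a/4)$, where $a^w$ is the semiclassical Weyl quantization. Hence
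\[
2\Im(L_av,L_bv)=h(\{a,b\}^wu,u)=h\int\big(\{a,b\}-\tfrac h4\Delta\{a,b\}\big)|v|^2d\rho ,
\]
which proves the last assertion.
\end{proof}

\subsection{A Carleman estimate with a variable parameter}

Fix small neighborhoods $\Omega_0\Subset\Omega_1\Subset\Omega_2\Subset\Omega$ of $\rho_0$. Let $G$ be a real smooth function on $\R^{2n}$, and let $\alpha>0$ and $\kappa$ be real smooth functions on $\Omega_2$. All three may depend on $h$ and $M$. Write
\[
m=\alpha^{7/8},\qquad d=\alpha+|X|,\qquad\beta=\beta(G).
\]
We assume that $G$ satisfies \eqref{small}, and that in $\Omega_2$:
\begin{description}
\item[(W$_1$)] $M\sqrt h\le\alpha\le C/M$, $|\kappa|\le C\alpha$, and $|\partial^\gamma\kappa|\le C_\gamma$, $|\partial^\gamma G|\le C_\gamma m$ for $|\gamma|\ge1$;
\item[(W$_2$)] $|\beta|+|\nabla^2H_p^2G|\le C(\alpha+m|X|)$ and $|B\beta|\le Cm|X|$;
\item[(W$_3$)] $H_p^2G+4\sum\beta_j\beta_kH_jH_kG+\kappa(|X|^2-|\beta|^2)\ge c\,\alpha d^2-C(md^3+m^3d)$.
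\end{description}
The weight associated with $G$ is
\[
\f(\rho)=\min_{\rho'}\big(G(\rho')+|\rho-\rho'|^2/2\big).
\]
For large $M$ the minimum is attained at the unique $\rho'$ with $\rho=\rho'+\nabla G(\rho')$, and $\nabla\f(\rho)=\nabla G(\rho')$. Thus $\f$ satisfies \eqref{small}, and
\begin{equation}\label{phiG}
G-|\nabla G|^2\le\f\le G .
\end{equation}

\begin{proposition}\label{pcarl}
There are $M_0$ and $C$, depending only on $P$, the $\Omega_j$ and the constants in these assumptions, such that for $M\ge M_0$ and $u\in L^2$
\begin{equation}\label{carl}
\|T_\f u\|\le Ch^{-5/4}\big(\|T_\f P_hu\|_{\Omega_1}+\|T_\f u\|_{\R^{2n}\setminus\Omega_0}\big).
\end{equation}
The same estimate holds for $P_h^*$.
\end{proposition}

\begin{proof}
By (W$_1$), $h$ and $\alpha$ are small when $M$ is large. Put $R=md^3+m^3d+hd$, and note that $m^2d^2\le R$. Since $m|X|\le\alpha^{3/8}(\alpha+|X|^2)$, $m^3=\alpha^{21/8}$ and $h\le\alpha^2/M^2$, we have
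\begin{equation}\label{Rsmall}
R=o(1)\,(\alpha+|X|^2)d^2\quad\text{uniformly as }M\to\infty .
\end{equation}
Choose a real $\chi_1\in C_0^\infty(\Omega_2)$ equal to $1$ near $\overline{\Omega}_1$. With $q$ from Lemma \ref{lconj}, write $\chi_1q=a+ib$ with $a,b$ real. In Steps 1 and 2 we take $\rho\in\Omega_1$ and regard $a,b$ as functions of $\rho'\in\Omega_2$. Poisson brackets, $X$, $\beta$, $\alpha$ and $\kappa$ are all taken in the variable $\rho'$.

\medskip\noindent\emph{Step 1. The bracket.}
We have $q=\tilde p(\rho'-iH_G(\rho'))+hq_1$. Taylor's formula gives
\begin{equation}\label{ab}
a=|X|^2-|\beta|^2-X\cdot\omega+O(m^4+h),\qquad b=2X\cdot\beta+O(m^3+h),
\end{equation}
where $\omega_j=X_j''(H_G,H_G)=O(m^2)$. These $O$-estimates hold for all derivatives as well. By (W$_2$),
\[
|a|+|b|\le Cd^2,\qquad|\nabla a|+|\nabla b|\le Cd ,
\]
and all derivatives of $b$ are $O(m)$. Now $\{|X|^2,2X\cdot\beta\}=H_p^2G$, and
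\begin{align*}
-\{|\beta|^2,2X\cdot\beta\}&=4\sum\beta_j\beta_kH_jH_kG+O(m^3|X|),\\
\{X\cdot\omega,2X\cdot\beta\}&=2\omega\cdot B\beta+O(m^3|X|)=O(m^3|X|).
\end{align*}
The remainders in \eqref{ab} contribute $O((m^3+h)d)$ to $\{a,b\}$. Also, by \eqref{ab} and (W$_2$),
\[
(\kappa+|X|^2)a=\kappa(|X|^2-|\beta|^2)+|X|^4+O(R).
\]
Hence (W$_3$) and \eqref{Rsmall} give, for large $M$,
\begin{equation}\label{pos}
\{a,b\}+(\kappa+|X|^2)a\ge c\,(\alpha+|X|^2)d^2 .
\end{equation}

\medskip\noindent\emph{Step 2. The terms $c_j$.}
We claim that
\begin{equation}\label{cj}
\sum_{j=1}^4h^{j-1}c_j(a,b)=\{a,b\}+O(R).
\end{equation}
View $a,b$ as functions on the totally real manifold $\{z^*=\theta\}\subset\C^{2n}$, and extend their differentials at a point to complex linear forms $a_z\,dz+a_{z^*}dz^*$ and $b_z\,dz+b_{z^*}dz^*$. Then $a_{z_j^*}=Y_ja$ and $\partial_ja=a_{z_j}+\sum_ka_{z_k^*}\partial_j\theta_k$. Since $\partial_j\theta_k$ is symmetric, the first term of \eqref{c1} is $i(a_{z^*}\cdot b_z-b_{z^*}\cdot a_z)$. This is the Poisson bracket of the two linear forms.

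The manifold is parametrized by $\rho'-iH_G(\rho')$, so these forms are $da\circ(I-iJ)^{-1}$ and $db\circ(I-iJ)^{-1}$, where $J=O(m)$ is the Jacobian matrix of $H_G$. As $J$ is infinitesimally symplectic, the term linear in $J$ in their bracket vanishes. The first term of \eqref{c1} is therefore $\{a,b\}+O(m^2d^2)$.

The second order part of $\sum\partial_jY_j$ is real, and its first order coefficients are $O(m)$. So the other two terms of \eqref{c1} are $O(md^3)$.

In $c_2(a,b)$, replacing $\f$ by $0$ and the variable $\rho$ by $\rho'$ changes the coefficients by $O(m)$, and hence the value by $O(m^2)=O(d)$. By Lemma \ref{lparts}, \eqref{ab} and (W$_2$),
\[
c_2(a,b)=-\tfrac14\Delta\{a,b\}+O(d)=-\tfrac14\Delta H_p^2G+O(d)=O(d).
\]
Finally $c_3$ and $c_4$ are bounded, and $h\le d$. This proves \eqref{cj}.

\medskip\noindent\emph{Step 3. Conclusion.}
Let $v=T_\f u$ and $\tilde\kappa(\rho)=\chi_1(\rho)(\kappa+|X|^2)(\rho')$. Then
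\begin{align*}
\|L_{a+ib}v\|^2&\ge\|L_av\|^2+2\Im(L_av,L_bv)\\
&\ge h\Re(L_av,\tilde\kappa v)-\tfrac14h^2\|\tilde\kappa v\|^2+2\Im(L_av,L_bv).
\end{align*}
Integrating by parts as in Lemma \ref{lparts},
\[
(L_av,\tilde\kappa v)=\int\Big(\tilde\kappa a-h\sum\partial_j(\tilde\kappa Y_ja)+O(h^2)\Big)|v|^2d\rho ,
\]
and in $\Omega_1$ the expression in parentheses is $\tilde\kappa a+O(hd)$. Thus $\|L_{a+ib}v\|^2\ge h\int\Psi|v|^2$, where $\Psi$ is bounded and, by \eqref{Rsmall}, \eqref{pos} and \eqref{cj}, $\Psi\ge c\alpha^3\ge ch^{3/2}$ in $\Omega_1$. Hence
\[
h^{5/2}\|v\|^2\le C\|L_{a+ib}v\|^2+C\|v\|^2_{\R^{2n}\setminus\Omega_1}.
\]
The two parts of Lemma \ref{lconj}, used inside and outside $\Omega_1$ respectively, give
\[
\|L_{a+ib}v\|\le\|T_\f P_hu\|_{\Omega_1}+Ch^{3/2}\|v\|+C\|v\|_{\R^{2n}\setminus\Omega_0}.
\]
The middle term is absorbed, and \eqref{carl} follows. The proof for $P_h^*$ is the same.
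\end{proof}

\subsection{The use of the estimate and the proof of Theorem \ref{th1}}

The set $S=(WF_s(u)\cap\mathcal W)\setminus WF_s(Pu)$ is contained in $\Sigma$ and closed in $\mathcal W\setminus WF_s(Pu)$. We use Bony's invariance theorem (\cite{Bo}; \cite[Proposition 8.5.8 and Theorem 8.5.11]{H}). It says that a closed set $S$ is invariant under the local flow of a smooth vector field if the field annihilates $df(\rho_0)$ whenever $f$ is real and smooth and $f_{|S}$ has a strict local maximum at $\rho_0$. It is therefore enough to show that, for such $f$ and $\rho_0$, $df(\rho_0)$ vanishes on the tangent space of the leaf. Then $S\cap\Gamma$ is open and closed in $\Gamma$.

Suppose it does not vanish. We may assume that $|\xi_0|=1$ and $f(\rho_0)=0$. By Lemma \ref{ladm} we may also assume that $f$ is admissible, and then $\beta(f)(\rho_0)\neq0$. Choose a small closed ball around $\rho_0$, disjoint from $WF_s(Pu)$, in which $\beta(f)\ne0$ and $f<0$ on $S\setminus\{\rho_0\}$. Take the $\Omega_j$ in its interior, and a smooth $\chi$ supported in the ball with $0\le\chi\le1$ and $\chi=1$ on $\Omega_2$. With $E$ and $\kappa_0$ from Lemma \ref{lconv} put
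\[
\alpha=\e/M,\qquad G=\alpha(\chi E-1),\qquad\kappa=\alpha\kappa_0 .
\]
As soon as $\e\ge M^2\sqrt h$, the conditions (W$_1$)--(W$_3$) hold with constants independent of $M$ and $h$.

Let $u_h$ be obtained by truncating $\hat u$ to a ball $|h\xi|\le C$ containing $\supp\chi_0(h\,\cdot)$. Then $\|u_h\|\le Ch^{-C}$ and $P_hu_h=P_hu$. There is $c_1\in(0,1)$ such that the compact set $A=\{\chi E-1\ge-c_1\}\setminus\Omega_0$ does not meet $WF_s(u)$. By Lemma \ref{lker}(i), $Tu_h$ is negligible on $A$ and $TP_hu_h$ is negligible on $\Omega_1$, at rates independent of $M$. We have $\f/h\le CN/M$ everywhere, and $\f/h\le-c_1N/M$ outside $A\cup\Omega_0$. For a fixed large $M$, \eqref{carl} gives
\[
\|T_\f u_h\|\le Ch^{-C}e^{-c_1N/M}.
\]
By \eqref{phiG}, $\f/h\ge-c_1N/2M$ in a fixed neighborhood of $\rho_0$ if $M$ is large. So $Tu_h$, and hence $Tu$, is negligible there. This contradicts $\rho_0\in WF_s(u)$. \qed

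\section{Proof of Theorem \ref{th2}}

\subsection{The localizing functions}

By Lemma \ref{ladm} there are admissible functions $y=(y_1,\dots,y_\ell)$ and $w=(w_1,w_2,\dots)$, vanishing at $\rho_0$, which are coordinates on $\Sigma$ and for which the leaves are locally $w=\text{const}$. Then $(y,w,X)$ are coordinates near the closure of a small box $\mathcal U\Subset\Omega\cap\{3/4<|\xi|<5/4\}$ lying in the interior of $\mathcal R$. We have $\beta(y_i)\ne0$ in $\overline{\mathcal U}$, and $\beta(w_i)=0$ on $\Sigma$. Since $\rho_0$ is non-radial, we may assume that its ray meets $\overline{\mathcal U}\cap\{w=0\}$ only at $\rho_0$.

Take $\Omega_2\Subset\mathcal U$, and $\chi\in C_0^\infty(\mathcal U)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega_2$. By compactness there are $r_1>0$ and an open conic neighborhood $V$ of $\rho_0$ such that
\[
V\cap\supp\chi\cap\{|w|\le r_1\}\subset\Omega_0,\qquad V\subset\R_+(\Omega_0\cap\{|w|<r_1\}).
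\]
Here $\R_+A$ is the cone generated by $A$. Given $S$, choose a smooth function $\psi=\psi(w)$, $0\le\psi\le1$, which vanishes exactly when $|w|\le r_1$ and the local leaf with parameter $w$ lies in $S$. The compact set $K=\{\chi=1,\ \psi=0\}$ satisfies
\begin{equation}\label{K}
K\cap\Sigma\subset S,\qquad K\cap V\subset\Omega_0,\qquad S\cap V\subset\R_+(K\cap\Sigma\cap\Omega_0).
\end{equation}
We may assume that $K\cap\Sigma\cap\Omega_0\ne\varnothing$, since otherwise $u=0$ will do.

\begin{lemma}\label{lflat}
For every $\eta>0$ there is a smooth function $F$ on $\mathcal U$, comparable to $e^{-1/\psi}$, with the following property. Let $\I_j$ be the set of sums $\sum_{|\gamma|=j}f_\gamma X^\gamma$ in which $f_\gamma$ and all its derivatives are $O(F^{7/8})$. Then
\[
F\in\I_0,\qquad H_jF\in\I_1,\qquad H_p^2F-\langle AX,X\rangle\in\I_3 ,
\]
where $A$ is a matrix with entries in $\I_0$ and $\|A\|\le\eta F$.
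\end{lemma}

\begin{proof}
Call a smooth function on $\{\psi>0\}$ \emph{tempered} if it and each of its derivatives are bounded by some $C\psi^{-C}$. Let $\mathcal T_j$ be defined like $\I_j$, with tempered coefficients. By \eqref{Hp}, $H_p\mathcal T_j\subset\mathcal T_j$, and for a tempered symmetric matrix $A'$
\[
H_p\langle A'X,X\rangle-\langle(\mathcal LA')X,X\rangle\in\mathcal T_3,\qquad\mathcal LA'=2(BA'-A'B).
\]
Since $B$ is antisymmetric, $e^{t\mathcal L}A'=e^{2tB}A'e^{-2tB}$ has the same norm as $A'$. By Duhamel's formula the derivatives of $e^{2tB}$ with respect to $\rho$ grow at most polynomially in $t$.

As $H_j\psi=0$ on $\Sigma$, we have $H_j(1/\psi)\in\mathcal T_1$ and $H_p(-1/\psi)=\langle A_0X,X\rangle$, with $A_0$ tempered, symmetric and $O(\psi^{-2})$. For a constant $\tau_0$ put
\[
\tau=\tau_0\psi^{-2},\qquad A_1=\int_0^\tau(1-t/\tau)e^{t\mathcal L}A_0\,dt .
\]
Then $A_1$ is tempered and $O(\psi^{-4})$, and $A_0+\mathcal LA_1=\tau^{-1}\int_0^\tau e^{t\mathcal L}A_0\,dt$. Hence
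\[
A_2=\mathcal L(A_0+\mathcal LA_1)=\tau^{-1}(e^{\tau\mathcal L}A_0-A_0)
\]
has norm at most $\eta$ if $\tau_0$ is large.

Let $\chi_2\in C_0^\infty$ be real and equal to $1$ near $0$, and put
\[
Q=\chi_2(X/\psi^2)\langle A_1X,X\rangle,\qquad f=-1/\psi+Q .
\]
The function $Q$ is bounded, and $Q-\langle A_1X,X\rangle\in\mathcal T_3$. So $H_jf\in\mathcal T_1$, $H_pf\in\mathcal T_2$, and $H_p^2f-\langle A_2X,X\rangle\in\mathcal T_3$. Take $F=e^f$ and $A=FA_2$, extended by $0$ to $\{\psi=0\}$. The lemma follows from $F\mathcal T_j\subset\I_j$ and $H_p^2F=F(H_p^2f+(H_pf)^2)$.
\end{proof}

Let $E_1,\dots,E_{2\ell}$ be the functions $e^{\pm\mu y_i}$, with $\mu$ and $c_0$ given by Lemma \ref{lconv} on $\overline{\mathcal U}$. Let $C_1=1+\max_j\sup E_j$, and take $F$ from Lemma \ref{lflat} with $\eta=c_0/2C_1$. The function
\[
F_1=\chi F+1-\chi
\]
is non-negative, vanishes exactly on $K$, and equals $1$ outside $\mathcal U$.

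For $\rho_*\in K\cap\Sigma\cap\Omega_0$, $M'\ge M$, and $h$ so small that $M'\sqrt h\le\e/M$, put
\[
G_j=\frac\e M\big(\chi F\,(E_j-C_1)+\chi-1\big)+M'\sqrt h\,\chi\,\big(E_j-E_j(\rho_*)\big),\qquad
\alpha=\frac\e MF+M'\sqrt h .
\]

\begin{lemma}\label{lweights}
Each $G_j$ satisfies \eqref{small} and {\rm(W$_1$)--(W$_3$)}, with constants independent of $M$, $M'$, $\rho_*$ and $h$.
\end{lemma}

\begin{proof}
We drop the index and take $\kappa=\alpha\kappa_0$. In $\Omega_2$ we have $G=\alpha(E-C_1)+\text{const}$. Since $(\e/M)F^{7/8}\le m$, \eqref{small} and (W$_1$) hold. By Lemma \ref{lflat},
\[
\beta-\alpha\beta(E)\in\frac\e M\I_1,\qquad
H_p^2G-\alpha H_p^2E-\frac\e M(E-C_1)\langle AX,X\rangle\in\frac\e M\I_3 .
\]
As $E$ is admissible, this gives (W$_2$). It also gives
\[
H_jH_kG=\alpha H_jH_kE+\sum_lf_{kl}B_{jl}+O(m|X|),\qquad f_{kl}=O(m).
\]
Using $B\beta=O(m|X|)$ we get
\[
\sum\beta_j\beta_kH_jH_kG=\alpha^3\sum\beta_j(E)\beta_k(E)H_jH_kE+O(m^3|X|).
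\]
By Lemma \ref{lconv}, the left hand side of (W$_3$) is therefore at least
\[
(c_0-C_1\eta)\alpha|X|^2+c_0\alpha^3-C(m|X|^3+m^3|X|).\qedhere
\]
\end{proof}

\subsection{Solutions at one frequency}

\begin{proposition}\label{pone}
There is $M$ with the following property. For every $\rho_*\in K\cap\Sigma\cap\Omega_0$ there is a constant $C_*$ such that, for all small $h$, one can find $u_h$, $W$, $W'$ with
\begin{gather*}
u_h=T^*W,\qquad P_hu_h=T^*W',\qquad W'=0\ \text{ in }\Omega_0,\\
\|e^{NF_1/M}W\|+\|e^{NF_1/M}W'\|\le e^{C_*/\sqrt h},\qquad|(u_h,g_{\rho_*})|\ge1/C_* .
\end{gather*}
\end{proposition}

\begin{proof}
In this proof $C_*$ may depend on $\rho_*$, $M$, $M'$, while $C$ and $c$ do not. Let $\f_j$ be the weight associated with $G_j$. Put $\bar\f=\max_j\f_j$ and $r=|\rho-\rho_*|$. The function $F$ vanishes to infinite order at $\rho_*$, and $\max_j(E_j-E_j(\rho_*))\ge c|y-y(\rho_*)|$. So \eqref{phiG} gives
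\begin{align}
\f_j/h&\le-NF_1/M+C_*\min(r,1)/\sqrt h&&\text{in }\R^{2n},\label{up}\\
\bar\f/h&\ge cM'|y-y(\rho_*)|/\sqrt h-CNr^4/M-C_*&&\text{in }\Omega_1.\label{low}
\end{align}

\medskip\noindent\emph{Step 1. An approximate solution.}
Let $P_0$ be the Weyl quantization of the quadratic Taylor polynomial of $p$ at $\rho_*$, plus $hp^{\rm sub}(\rho_*)$. We use the symplectic normal form of non-negative quadratic forms \cite[Theorem 21.5.3]{H}. A translation in phase space, a dilation by $\sqrt h$ and a metaplectic operator make $P_0$ unitarily equivalent to
\[
h\Big(\sum\mu_i(D_{x'_i}^2+x_i'^2)+|D_{x''}|^2+p^{\rm sub}(\rho_*)\Big),
\]
where $x=(x',x'',x''')$, $x''\in\R^\ell$ and $\mu_i>0$. For $t\in\R^\ell$ let $e_t$ correspond to $\exp(-|x-(0,t,0)|^2/2)$ under this equivalence. With $\lambda^2=\sum\mu_i+p^{\rm sub}(\rho_*)$ we have
\[
P_0e_t=h(\lambda^2-\Delta_t)e_t,\qquad\|(P_h-P_0)e_t\|\le C_*h^{3/2}(1+|t|)^3 .
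\]
The function $|Te_t|$ is a Gaussian of width comparable to $\sqrt h$, centered at $\rho_*+\sqrt h\,\iota(t)$. Here $\iota$ is a linear isomorphism of $\R^\ell$ onto the tangent space of the leaf.

Let $\Omega'=\{r\le h^{1/4}\}$, which lies in $\Omega_1$ for small $h$, and let $t_h=\log(1/h)/(12+12|\lambda|)$. By \eqref{low}, $e^{-\bar\f/h}\le C_*$ in $\Omega'$, and
\begin{equation}\label{et}
\|e^{-\bar\f/h}Te_t\|_{\Omega'}\le C_*e^{-c_*M'|t|},\qquad|t|\le t_h,
\end{equation}
where $c_*>0$ does not depend on $M'$.

Choose $\chi_3\in C_0^\infty(\{|t|<1\})$ equal to $1$ for $|t|\le1/2$, and put
\[
\tilde u=\int\chi_3(t/t_h)e^{\lambda t_1}e_t\,dt,\qquad W_0=1_{\{r\le h^{1/3}\}}T\tilde u,\qquad u_0=T^*W_0 .
\]
Then $\|u_0-\tilde u\|=O(h^\infty)$. As $h\to0$, $|(u_0,g_{\rho_*})|$ tends to the modulus of a convergent Gaussian integral, which is not zero. We claim that, for suitable $M$ and $M'$,
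\begin{equation}\label{quasi}
\|e^{-\bar\f/h}TP_hu_0\|_{\Omega_1}\le C_*h^{4/3}.
\end{equation}

Since $e^{|\lambda|t_h}\le h^{-1/12}$, we have $\|(P_h-P_0)\tilde u\|\le C_*h^{4/3}$. Integration by parts in $t$ writes $P_0\tilde u$ as an integral of the $e_t$ over $t_h/2\le|t|\le t_h$, with bounded coefficients. By \eqref{et} its weighted norm in $\Omega'$ is $O(h^2)$ if $M'$ is large. This proves the estimate in $\Omega'$.

In $\Omega_1\setminus\Omega'$, Lemma \ref{lker}(ii) gives $|TP_hu_0|\le C_*h^{-C}e^{-c\min(r^2/h,Nr)}$. There the minimum is at least $cNr^4$, and also at least $h^{-1/4}$. By \eqref{low} this region contributes $O(h^\infty)$ if $M$ is large, independently of $\rho_*$. This proves \eqref{quasi}.

\medskip\noindent\emph{Step 2. The correction.}
Partition $\Omega_1$ into measurable sets on which $\bar\f=\f_j$. This gives
\[
1_{\Omega_1}TP_hu_0=\sum_je^{\f_j/h}f_j,\qquad\|f_j\|\le C_*h^{4/3}.
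\]
By Lemma \ref{lweights}, \eqref{carl} holds for $P_h^*$ and each $\f_j$. Apply the Hahn--Banach theorem to the functional $u\mapsto(T_{\f_j}u,f_j)$. We obtain $U_j$ and $U_j'$, with $U_j'=0$ in $\Omega_0$, such that
\[
T_{\f_j}^*f_j=P_hT_{\f_j}^*U_j+T_{\f_j}^*U_j',\qquad\|U_j\|+\|U_j'\|\le C_*h^{4/3-5/4}=C_*h^{1/12}.
\]
Put
\[
W=W_0-\sum e^{\f_j/h}U_j,\qquad W'=1_{\R^{2n}\setminus\Omega_1}TP_hu_0+\sum e^{\f_j/h}U_j' .
\]
Then $P_hT^*W=T^*W'$. The weighted bounds for the two sums follow from \eqref{up}. On the support of $W_0$ the function $NF_1$ is bounded. The first term of $W'$ has norm at most $C_*e^{-cN}$ by Lemma \ref{lker}(ii), which suffices if $M$ is large.

Finally, $\|T_{\f_j}g_{\rho_*}\|\le C_*$ by \eqref{up}. Hence $(T^*W-u_0,g_{\rho_*})=O(h^{1/12})$, and the lower bound follows.
\end{proof}

\subsection{Summation over the frequencies}

Let $\rho_k$, $k\ge1$, run through a countable dense subset of $K\cap\Sigma\cap\Omega_0$, visiting each point infinitely often. Choose $h_k$ with $h_{k+1}\le h_k/100$, so small that Proposition \ref{pone} applies at $\rho_k$ and $C_*\le\frac12\log(1/h_k)$. With the corresponding $u_{h_k}$ put
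\[
\Lambda_k=h_k^{-1/2}\log(1/h_k),\qquad u_k=e^{-\Lambda_k}u_{h_k},\qquad v_k=1_{[1/2,2]}(h_k|D|)u_k,\qquad u=\sum_kv_k .
\]
Since $\|v_k\|\le e^{-\Lambda_k/2}$, we have $u\in L^2\cap G^2$.

We now indicate the parameter by writing $T_h$ and $g^h_\rho$. The kernel of $TT^*$ has Gaussian decay. By Proposition \ref{pone}, $T_{h_k}u_k$ is therefore negligible, uniformly and in $L^2$, on each closed set disjoint from $K$. In the same way $T_{h_k}P_{h_k}u_k$ is negligible on each closed set disjoint from $K\setminus\Omega_0$. The constants do not depend on $k$. Since $K\subset\{3/4<|\xi|<5/4\}$, it follows that $\|u_k-v_k\|$ is negligible. By Lemma \ref{lker}(i) and \eqref{K}, uniformly in $k$,
\begin{equation}\label{vk}
\begin{array}{l}
T_{h_k}v_k\ \text{ is negligible on compact subsets of }\mathcal R\setminus K,\\[2pt]
T_{h_k}Pv_k\ \text{ is negligible on compact subsets of }\mathcal R\cap V .
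\end{array}
\end{equation}

Let $(x,\xi)\in\mathcal R$ with $3/4\le|\xi|\le5/4$. For a given $h$ at most one $k$ satisfies $1/4\le h_k/h\le4$. By Lemma \ref{lker}(i), the sum of all the other terms of $u$ contributes negligibly to $T_hu(x,\xi)$ and to $T_hPu(x,\xi)$. For the exceptional $k$ we use
\[
(f,g^h_{(x,\xi)})=(T_{h_k}f,T_{h_k}g^h_{(x,\xi)}),\qquad
|T_{h_k}g^h_{(x,\xi)}(\rho)|\le Ch^{-n/2}e^{-c|\rho-(x,\,h_k\xi/h)|^2/h},
\]
with $f=v_k$ or $f=Pv_k$, whose norms are $O(h^{-C})$. Together with \eqref{vk} this gives
\[
WF_s(Pu)\cap V=\varnothing,\qquad WF_s(u)\cap V\subset\R_+K .
\]
As $P$ is elliptic off $\Sigma$, \eqref{K} shows that $WF_s(u)\cap V\subset S$.

On the other hand $T_{h_k}(u-u_k)(\rho_k)$ is negligible, so $|T_{h_k}u(\rho_k)|\ge e^{-2\Lambda_k}$ for large $k$. For $s'<2$ we have $\Lambda_k=o(h_k^{-1/s'})$. Hence every $\rho_k$ lies in $WF_{s'}(u)$, and by \eqref{K}
\[
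S\cap V\subset WF_{s'}(u)\subset WF_s(u),\qquad s\le s'<2 .
\]
It remains to multiply $u$ by a $G^2$ cut-off function equal to $1$ near the projection of $\overline\Omega_0$. \qed

\section{Proof of Theorem \ref{th3}}

(i) In the variables $(x_1,x_2,x_3,y,t)$ let
\[
P=D_1^2+(D_2-x_1^3D_t)^2+D_3^2+x_3^2D_t^2+(1+3x_1^2)D_y^2 .
\]
Then $\Sigma=\{\xi_1=\xi_2-x_1^3\tau=\xi_3=x_3=\eta=0,\ \tau\ne0\}$, and (H$_1$)(a)--(c) hold. On $\Sigma$ the subprincipal symbol vanishes, and $\mathrm{Tr}^+F_p>0$ because $\{\xi_3,x_3\tau\}\ne0$. So (H$_2$) holds. We have
\[
\sigma_{|\Sigma}=3x_1^2\tau\,dx_1\wedge dx_2+d\tau\wedge(dt+x_1^3dx_2).
\]
Thus the two lines $x_2\mapsto(0,x_2,0,0,0;\pm dt)$ lie in $\Sigma$ and are $\sigma$-orthogonal to it. Put
\[
\Theta=t+i\Big(\frac{x_1^4}4+\frac{(x_1+ix_2)^4}{64}+\frac{x_3^2}2\Big),\qquad
u=\int_0^\infty e^{i\tau\Theta+(y-1)\sqrt\tau}d\tau,\quad y<1 .
\]
The field $\partial_1+i(\partial_2-x_1^3\partial_t)$ annihilates $\Theta$. It follows that the first two terms of $P$ multiply the integrand by $3x_1^2\tau$. The next two multiply it by $\tau$, and the last by $-(1+3x_1^2)\tau$. Hence $Pu=0$.

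We have $\Im\Theta=(17x_1^4-6x_1^2x_2^2+x_2^4)/64+x_3^2/2$, which is positive for $x\ne0$. So $u$ is smooth, and analytic for $x\ne0$. But $D_t^ku(0)=2(2k+1)!$, so $u$ is not $G^s$ at the origin for any $s<2$. Since $WF_s(u)\subset\Sigma$ decreases with $s$, one of the points $(0;\pm dt)$ lies in $WF_s(u)$ for all $s<2$. It is the only singular point on its line.

\medskip\noindent
(ii) In $\R^2$ let
\[
P=(1+iy)D_y(1+iy)^{-1}D_y-(1+iy)^2D_t,\qquad u=\int_0^\infty e^{it\tau+i\sqrt\tau(y+iy^2/2)}d\tau .
\]
Here $p=\eta^2$, (H$_1$) holds, and the leaves are lines in the $y$ direction. We have $Pu=0$, $u\in G^2$ for $y\ne0$, and $u(0,t)=i(t+i0)^{-1}$. For $s\ge2$ the set $WF_s(u)$ is therefore non-empty and lies over $y=0$.

\medskip\noindent
(iii) Let $L=x_1\partial_1+2x_2\partial_2$ and $P=-L^2$. Then (H$_1$) holds, and the ray $S$ through $\rho_0=(0;dx_1)$ is a leaf. Let $1<s'<2$. We claim that if $WF_{s'}(v)\subset S$ near $\rho_0$ and $\rho_0\notin WF_{s'}(Lv)$, then $\rho_0\notin WF_{s'}(v)$.

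After a $G^{s'}$ microlocal cut-off we may assume that $v\in\mathcal E'$, $WF_{s'}(v)\subset S$ and $f=Lv\in G_0^{s'}$. Now $\hat f=-(\xi_1\partial_{\xi_1}+2\xi_2\partial_{\xi_2}+3)\hat v$, and $\hat v$ decreases rapidly in a cone around the $\xi_2$ axis. Hence
\[
\hat v(\xi)=\int_0^\infty e^{3t}\hat f(e^t\xi_1,e^{2t}\xi_2)\,dt,\qquad\xi_2\ne0 .
\]
So $|\hat v(\xi)|\le Ce^{-c|\xi|^{1/s'}}$, which proves the claim. Applying it to $Lu$ and then to $u$, with $s<s'<2$, shows that no $u$ has the properties in Theorem \ref{th2} for this $S$. \qed

\appendix
\section{Appendix}

Let $p_h$ be the semiclassical symbol of $P_h$ in the standard quantization. It is bounded in $C_0^\infty$, and in $G_0^s$ if $s>1$. Near $\mathcal R$, $(p_h-p)/h$ is bounded in $G^s$. We use the following representations of $P_h$.

\emph{The case $s>1$.} We have $P_h=\int\hat p_h(k)\,(e^{ik\cdot\rho})^w\,dk$, where $\hat p_h$ is the normalized Fourier transform of the Weyl symbol. It differs from that of $p_h$ by the factor $e^{-ihk_x\cdot k_\xi/2}$, so $|\hat p_h(k)|\le Ce^{-c|k|^{1/s}}$.

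\emph{The case $s=1$.} The Wick symbol is the entire function $\wk(z,z^*)$ defined by $(P_hg_{\rho'},g_\rho)=\wk(z,\bar z')(g_{\rho'},g_\rho)$. It is the convolution of $p_h$ with the Gaussian $c_nh^{-n}e^{(ix\cdot\xi-|\rho|^2/2)/h}$ of integral one. Shifting the contour where $p_h$ is analytic shows that $(\wk-p)/h$ is bounded in a fixed complex neighborhood of $\mathcal R$.

Both descriptions are stable under taking adjoints.

\begin{proof}[Proof of Lemma \ref{lker}]
We use the elementary half of the FBI characterization. If $f$ is bounded in $C_0^\infty$, and bounded in $G^s$ on a fixed ball around $x$, then for every $j$
\begin{equation}\label{nonstat}
\int f(y)e^{iy\cdot\zeta/h-|y-x|^2/2h}dy=O(e^{-cN}|\zeta|^{-j}),\qquad|\zeta|\ge r .
\end{equation}
Part (i) follows by writing $Tu$ and $TPu$ in terms of $\hat u$.

In (ii) the kernel is $O((1+r)^{-j})$ for every $j$, by the $C^\infty$ calculus. Taking a geometric mean, it suffices to prove the exponential bound. If $s>1$, $(e^{ik\cdot\rho})^w$ maps $g_{\rho'}$ to a unimodular multiple of some $g_{\rho''}$ with $|\rho''-\rho'|=h|k|$. Splitting the integral at $h|k|=r/2$ gives the bound $C(e^{-r^2/16h}+e^{-c(r/h)^{1/s}})$.

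If $s=1$ and $r\le2r'$, with $r'$ small, the bound follows from the boundedness of $\wk$. For $r\geq 2r'$ note that the modulus of the kernel is
\[
Ch^{-n}\Big|\iint p_h(y,\eta)\,e^{i(y-x')\cdot(\eta-\xi)/h-|y-x|^2/2h-|\eta-\xi'|^2/2h}dy\,d\eta\Big| .
\]
Suppose $\rho\in\mathcal R$. If $|\xi-\xi'|\ge r'$, apply \eqref{nonstat} in $y$ for $|\eta-\xi'|\le r'/2$. Otherwise $|x-x'|\ge r'$ and $p_h$ is analytic in $\eta$ near $\xi'$, and we apply \eqref{nonstat} in $\eta$ for $|y-x|\le r'/2$. In both cases the rest of the integral is negligible because of the Gaussian factor. If $\rho'\in\mathcal R$, exchange the roles of $y$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lconj}]
Let $U=e^{\Phi/h}v$, which is entire, and for fixed $z$ put
\[
U_z(\zeta)=e^{-\Phi(z)/h-\theta(z)\cdot\zeta/h}\,U(z+\zeta).
\]
Then $|U_z(\zeta)|=|v(z+\zeta)|e^{\Phi_z(\zeta)/h}$, where $\Phi_z(\zeta)=\Phi(z+\zeta)-\Phi(z)-d\Phi(z)\zeta$ satisfies
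\begin{equation}\label{Phiz}
|\nabla_\zeta\Phi_z|\le C|\zeta|,\qquad\Phi_z(\zeta)\le|\zeta|^2/2+C\e|\zeta|/M .
\end{equation}
Cauchy's formula on the torus $|\zeta_j|=(h|\gamma|)^{1/2}$ gives
\begin{equation}\label{cauchy}
|(h\partial_\zeta)^\gamma U_z(0)|\le(Ch|\gamma|)^{|\gamma|/2}\times\text{the mean of }|v(z+\zeta)|\text{ over the torus}.
\end{equation}
Moreover $h\partial_{\zeta_j}U_z(0)=\D_jv$ and $h^2\partial_{\zeta_j}\partial_{\zeta_k}U_z(0)=\D_j\D_kv+h(\partial_j\theta_k)v$. This proves the last assertion of the lemma.

Since $Y_j$ acts on holomorphic functions of $(z,\theta)$ as $\partial/\partial\theta_j$, it now suffices to show that, in $L^2(\Omega)$,
\begin{equation}\label{goal}
T_\f P_hu=\sum_{|\gamma|\le2}\frac1{\gamma!}\,\partial_{z^*}^\gamma\wk_0(z,\theta)\,(h\partial_\zeta)^\gamma U_z(0)+O(h^{3/2})\|v\| ,
\end{equation}
for a holomorphic $\wk_0$ such that $(\wk_0-\tilde p)/h$ is bounded with all its derivatives. Errors of negligible norm in the unweighted spaces may be discarded, because $|\f|/h\le CN/M$.

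\medskip\noindent\emph{The case $s>1$.}
We discard $|k|>1/h$ and put
\[
\wk_0(\rho)=\int_{|k|\le1/h}\hat p_h(k)e^{-h|k|^2/4}e^{ik\cdot\rho}dk .
\]
Let $\tilde p$ be the Fourier integral of the cut-off principal symbol, truncated in the same way. For $|k|\le1/h$ we have $\e|k|\le|k|^{1/s}$, so $\tilde p$ and $\wk_0$ have the required bounds for $|\Im\rho|<c\e$.

Write $k\cdot\rho=\omega\cdot z+\bar\omega\cdot z^*$ with $\omega\in\C^n$, and let $\zeta=ih\bar\omega$. The operator $(e^{ik\cdot\rho})^w$ acts on $U$ as $\exp(i\omega\cdot z+ih\bar\omega\cdot\partial_z)$. Therefore
\[
T_\f(e^{ik\cdot\rho})^wu\,(z)=e^{-|\zeta|^2/2h}\,e^{i(\omega\cdot z+\bar\omega\cdot\theta)}\,U_z(\zeta),
\]
where $|\zeta|^2/2h=h|k|^2/4$ and the second factor is $O(e^{C\e|k|/M})$. The second order Taylor polynomial of $U_z$ at $0$ produces the sum in \eqref{goal}.

To bound the remainder, estimate the third derivatives of $U_z$ at $t\zeta$, $0\le t\le1$, by Cauchy's formula on a torus of radius $\sqrt h/(1+|k|)$. On this torus $\Phi_z\le\Phi_z(t\zeta)+Ch$, by \eqref{Phiz}. By \eqref{Phiz} again and Minkowski's inequality, the $L^2$ norm of the remainder term is at most
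\[
Ch^{3/2}(1+|k|)^6e^{C|k|^{1/s}/M}\|v\| .
\]
For large $M$ this is integrable against $|\hat p_h(k)|\,dk$, which proves \eqref{goal}.

\medskip\noindent\emph{The case $s=1$.}
Take $\tilde p=p$. After a translation in phase space, $\rho_0$ corresponds to $z=0$. Fix $r>0$ small compared with the neighborhood in which $\wk$ is bounded, and let $\Omega=\{|z|<r\}$. Let $\wk_0$ be the Taylor polynomial of $\wk$ in $z^*$ at $0$ of degree $[\delta/h]$, with $\delta>0$ small. For $|z|\le2r$, the difference $\wk-\wk_0$ is negligible when $|z^*|\le3r$, and $|\wk_0|\le C(|z^*|/r)^{\delta/h}$ when $|z^*|\ge2r$.

The differential operator $\wk_0(z,h\partial_z)$ has Wick symbol $\wk_0$. For $|z|\le r$ and $|z'|\ge2r$ we have $|(g_{\rho'},g_\rho)|\le e^{-|z'|^2/8h}$, so its kernel is $O(e^{-|z'|^2/16h})$ there if $\delta$ is small. By Lemma \ref{lker}(ii), $P_h$ therefore acts on $U$ in $\Omega$ as $\wk_0(z,h\partial_z)$, up to a negligible error. Finally,
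\[
e^{-\Phi/h}\wk_0(z,h\partial_z)U=\sum_{|\gamma|\le\delta/h}\frac1{\gamma!}\,\partial_{z^*}^\gamma\wk_0(z,\theta)\,(h\partial_\zeta)^\gamma U_z(0).
\]
The coefficients are bounded by $C^{|\gamma|+1}$, with $C$ independent of $\delta$. By \eqref{cauchy}, the terms with $|\gamma|\ge3$ have total norm at most
\[
C\sum_{3\le j\le\delta/h}(Chj)^{j/2}\|v\|\le Ch^{3/2}\|v\|
\]
if $\delta$ is small. This proves \eqref{goal}.
\end{proof}

\end{document}
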